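\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{intthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Fraisse}{Fra\"\i{}ss\'e}
\newcommand{\st}[1]{\mathbf{#1}}
\newcommand{\ms}[1]{\mathcal{#1}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\AP}{\ensuremath{\mathrm{AP}}}
\newcommand{\AEP}{\ensuremath{\mathrm{AEP}}}
\newcommand{\LAEP}{\ensuremath{\mathrm{LAEP}}}
\newcommand{\Val}{\operatorname{Val}}
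\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\from}{\twoheadleftarrow}

\title{An exact criterion for homogeneous ultrametric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which ages and which sets of distances there is a universal homogeneous Polish ultrametric structure. For the distances $2^{-n}$, Kubi\'s, Pech and Pech constructed such a structure from the amalgamation property and the amalgamated extension property, and stated that both are necessary. We show that ordered graphs refute the necessity, and we give the correct criterion, for every countable set of distances in $(0,1]$ that contains $1$. The two original properties turn out to characterize a stronger form of homogeneity. The existence problem is complete coanalytic, already for finite structures in a finite signature, so no Borel amalgamation property can replace our criterion.
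\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An inverse sequence of countable structures can be looked at from two sides. It is a tree whose levels carry a structure. It is also a complete ultrametric space, made of the branches of this tree, which shows a finer countable structure at each smaller scale. Once the finitely generated pieces allowed on the levels are prescribed, one may ask \Fraisse's question. Is there a space of this kind that contains all the others, and in which all isomorphisms between small parts come from automorphisms?

This problem was set up by Kubi\'s, Pech and Pech~\cite{KPP}. For an age $\cC$ they consider the class $\pi\sigma\cC$ of limits of inverse sequences of countable structures with age contained in $\cC$, metrized by the distances $2^{-n}$. Their main theorem states that $\pi\sigma\cC$ has a universal homogeneous member if and only if $\cC$ has the amalgamation property (\AP) and the amalgamated extension property (\AEP), and that this member is unique. The sufficiency and the uniqueness are true, and we reprove them. The necessity is false: finite ordered graphs do not have the \AEP, and yet they give rise to a universal homogeneous ultrametric structure (Example~\ref{ordered}).

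The aim of this paper is to find the exact condition, and to find it for arbitrary distances. For the distances $2^{-n}$ our results specialize as follows.

\begin{intthm}
Let $\cC$ be an age. Then $\pi\sigma\cC$ has a universal homogeneous member if and only if finite inverse sequences of surjections in $\cC$ can be amalgamated and $\cC$ has the local amalgamated extension property. The set of ages with these properties is not Borel, even among ages of finite structures with one unary operation and one binary relation.
\end{intthm}

The local property (Definition~\ref{laep}) allows the amalgam to miss its prescribed position by a small error. For other sets of distances two chain conditions on the quotients of members of $\cC$ enter, and nothing else (Theorem~\ref{main}). For example, there is a universal homogeneous ultrametric graph with rational distances in $[0,1]$, but there is no universal ultrametric abelian group with these distances. We also show that the \AP{} and the \AEP{} together correspond exactly to a homogeneity in which points and balls are moved simultaneously (Theorem~\ref{strong}).

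Besides~\cite{KPP}, and the theory of universal homogeneous homomorphisms~\cite{PP} on which it rests, several earlier works are close to ours. For pure ultrametric spaces with a fixed countable set of distances, the universal homogeneous space was studied by Gao and Shao~\cite{GS}. Maps that rescale distances, a version of which is our main tool, are treated systematically by Barto\v{s}, Kubi\'s, Kwiatkowska and Malicki~\cite{BKKM}. Ben Yaacov~\cite{BY} characterizes the ages of \emph{approximately} homogeneous metric structures, and Bryant, Nies and Tupper~\cite{BNT} give a sufficient condition for exact homogeneity over finite sets in relational signatures. As in~\cite{BNT}, we reach exact extensions by successive approximation, an idea that goes back to Urysohn. Our local property is a relative of the $d$-finiteness of Ben Yaacov and Usvyatsov~\cite{BU}. Its necessity is proved by combining the theorem of Effros~\cite{Eff} with a counting argument.

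\begin{center}
***
\end{center}

We fix a countable signature whose relation symbols have positive arity. The empty structure is allowed if there are no constants. An \emph{age} is a class $\cC$ of finitely generated structures that is closed under isomorphisms and finitely generated substructures, has the joint embedding property, and has countably many isomorphism types. By $\sigma\cC$ we denote the class of countable structures whose finitely generated substructures are in $\cC$. Homomorphisms preserve relations but need not reflect them. A \emph{surjection} is a surjective homomorphism, and it is \emph{proper} if it is not an isomorphism.

We use \Fraisse's theorem in the following form \cite{Fra}, \cite[Section~7.1]{Hod}. If an age has the \AP, then it is the age of a countable structure $\st V$, its \emph{\Fraisse{} limit}, such that for all $\st A\le\st B$ in the age every embedding of $\st A$ into $\st V$ extends to $\st B$.

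Throughout the paper $\cC$ is an age.

\section{Cochains and distance sets}

In this section we extend the setting of~\cite{KPP} to arbitrary distances, and we find out when small structures are still described by inverse sequences.

\subsection{From cochains to arbitrary distances}

\begin{definition}
An \emph{ultrametric structure} $\ms X$ consists of a set $X$ with an ultrametric $\delta\le1$, a $1$-Lipschitz operation for each operation symbol, and a function $\varrho\colon X^n\to[0,1]$ for each $n$-ary relation symbol, such that
\[
\varrho(\bar x)\le\max\{\varrho(\bar y),\delta(\bar x,\bar y)\}.
\]
Here tuples carry the maximum metric. A \emph{fact} is a statement $x=y$ or $\bar x\in\varrho$ about points of $X$. Its \emph{value} is $\delta(x,y)$ or $\varrho(\bar x)$, respectively. The set of non-zero values is denoted by $\Val(\ms X)$. An \emph{embedding} is a map that commutes with the operations and preserves the value of every fact.
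\end{definition}

Moving the points of a fact by less than its value does not change that value. Hence the completion of $\ms X$ is an ultrametric structure with the same values, and a separable structure has only countably many values.

A \emph{cut} is an interval $I=[0,\eps)$ with $0<\eps\le 1$, or $I=[0,\eps]$ with $0<\eps<1$. The \emph{level} $\ms X/I$ is the ordinary structure, a quotient of $X$, in which exactly the facts with value in $I$ hold. We call $\ms X$ \emph{pro-finitely generated} if all its levels are finitely generated.

\begin{definition}
Let $1\in D\subseteq(0,1]$. By $\cK_D$ we denote the class of complete separable ultrametric structures $\ms X$ with $\Val(\ms X)\subseteq D$ all of whose levels are in $\sigma\cC$. Further:
\begin{itemize}
\item $\cP_D$ consists of the pro-finitely generated $\ms X\in\cK_D$ such that $\Val(\ms X)\cap[\eps,1]$ is finite for every $\eps>0$;
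\item $\cF_D$ consists of the $\ms X\in\cP_D$ such that $\Val(\ms X)$ is finite.
\end{itemize}
If $D=(0,1]$ we omit the subscript. A structure $\ms U\in\cK_D$ is \emph{universal} if every member of $\cK_D$ embeds into it. It is \emph{homogeneous} if every isomorphism between closed pro-finitely generated substructures of $\ms U$ extends to an automorphism.
\end{definition}

Substructures of members of $\cK$ are taken to be closed, and so they belong to $\cK$. The substructure generated by finitely many pro-finitely generated substructures and finitely many points is pro-finitely generated. By the joint embedding property of $\cC$, a fact about constant terms has value $0$ or $1$, and this value is the same in all members of $\cK$. So the empty set generates the same structure $\langle\emptyset\rangle\in\cF$ in all of them.

By a \emph{cochain} we mean a finite or infinite sequence $\st A_0\from\st A_1\from\cdots$ of surjections between members of $\cC$. An embedding of cochains is a sequence of embeddings that commutes with the surjections. Let $1=r_0>r_1>\cdots$ be a sequence of the same length, tending to $0$ if it is infinite. The inverse limit of the cochain becomes a member of $\cP$ if we give a fact the value $r_i$ when $\st A_i$ is the first term in which it fails, and the value $0$ when it never fails. The levels of this structure are the $\st A_i$. Conversely, let $\ms X\in\cP$ have all its values among the $r_i$. By completeness it arises in this way from the cochain $(\ms X/[0,r_i))_i$. We say that $\ms X$ is \emph{represented along} $(r_i)$. Embeddings between structures represented along the same sequence correspond to embeddings of cochains.

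The same construction, applied to sequences in $\sigma\cC$ and to $\Delta=\{2^{-n}\mid n<\omega\}$, shows that $\cK_\Delta$ is the class $\pi\sigma\cC$. Our notions of universality and homogeneity then coincide with those of~\cite{KPP}.

\subsection{Changing the scale}

A \emph{regrading} is a non-decreasing map $\varphi\colon[0,1]\to[0,1]$ that fixes $0$ and $1$ and is continuous at $0$. For $\ms X\in\cK$ we obtain $\ms X^\varphi$ by applying $\varphi$ to the value of every fact, identifying points at distance $0$, and completing. There is a canonical map $\ms X\to\ms X^\varphi$. If $I$ is a cut, then so is $\varphi^{-1}(I)$, and
\[
\ms X^\varphi/I=\ms X/\varphi^{-1}(I).
\]
Therefore regrading preserves each of the classes $\cK$, $\cP$ and $\cF$.

Two cases will be used often. The \emph{truncation} $\ms X^\eps$ replaces all values below $\eps$ by $0$ and keeps the others. It is countable, and it is in $\cF$ if $\ms X\in\cP$. \emph{Rounding} to a finite set $S\ni1$ replaces a value $t$ by the largest element of $S\cup\{0\}$ that does not exceed $t$. In both cases the canonical map is $1$-Lipschitz.

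\begin{definition}
An \emph{$\eps$-embedding} $\ms X\to\ms Y$ is the composition of the canonical map $\ms X\to\ms X^\eps$ with an embedding $\ms X^\eps\to\ms Y$. For maps $f,g\colon X\to Y$ we write $f\approx_\eps g$ if $\delta(f(x),g(x))<\eps$ for all $x\in X$.
\end{definition}

Thus an $\eps$-embedding is an embedding as soon as no value of $\ms X$ is below $\eps$. The relation $\approx_\eps$ is an equivalence relation. Call a subset of $X$ \emph{$\eps$-generating} if its image generates $\ms X/[0,\eps)$.

\begin{observation}\label{count}
Let $f,g\colon\ms X\to\ms Y$ be $1$-Lipschitz maps that commute with the operations. If $\delta(f(x),g(x))<\eps$ on an $\eps$-generating set, then $f\approx_\eps g$. If $\ms X$ is pro-finitely generated and $\ms Y$ is separable, then these maps fall into countably many $\approx_\eps$-classes.
\end{observation}

\begin{proof}
Every point is at distance less than $\eps$ from the value of a term at points of the generating set. This gives the first claim. For the second, take a finite $\eps$-generating set and note that $\ms Y$ has countably many open $\eps$-balls.
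\end{proof}

\subsection{Chain conditions}

Consider the following two conditions on $\cC$.
\begin{itemize}
\item[(C$\uparrow$)] There is no infinite sequence $\st A_0\onto\st A_1\onto\cdots$ of proper surjections in $\cC$ whose colimit belongs to $\cC$.
\item[(C$\downarrow$)] There is no infinite sequence $\st A_0\from\st A_1\from\cdots$ of proper surjections in $\cC$ whose limit has a substructure $\st A\in\cC$ that projects onto every $\st A_i$.
\end{itemize}

\begin{definition}
The age $\cC$ is \emph{$D$-tame} if it satisfies (C$\uparrow$) in case $D$ contains a strictly increasing sequence, and (C$\downarrow$) in case $D$ contains a strictly decreasing sequence with a positive limit.
\end{definition}

Every age is $\Delta$-tame. An age of finite structures with finitely many relation symbols is $D$-tame for every $D$, since each of its members has finitely many quotients.

\begin{observation}\label{tame}
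If $\cC$ is $D$-tame, then every pro-finitely generated member of $\cK_D$ is in $\cP_D$. If $\cC$ is not $D$-tame, then $\cK_D$ has no universal member.
\end{observation}

\begin{proof}
Let $\ms X\in\cK_D\setminus\cP_D$ be pro-finitely generated. Then $\Val(\ms X)$ contains a strictly monotone sequence $(r_i)$ with limit $r>0$. The levels $\ms X/[0,r_i)$ are in $\cC$ and are connected by proper surjections. If $(r_i)$ increases, their colimit is $\ms X/[0,r)\in\cC$, so (C$\uparrow$) fails. If $(r_i)$ decreases, then $\ms X/[0,r]\in\cC$ embeds into their limit and projects onto each of them, so (C$\downarrow$) fails. This proves the first claim.

Suppose that $(\st A_i)$ violates (C$\uparrow$) and that $D$ contains a strictly increasing sequence. For each of its subsequences $(s_i)$ we define an ultrametric structure on $A_0$. A fact has value $0$ if it holds in $\st A_0$, value $s_i$ if it holds in $\st A_{i+1}$ but not in $\st A_i$, and value $1$ if it holds in no $\st A_i$. The levels are the $\st A_i$ and possibly their colimit.

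Suppose instead that $(\st A_i)$ and $\st A$ violate (C$\downarrow$) and that $D$ contains a strictly decreasing sequence with a positive limit. We may assume that it starts with $1$. For each subsequence $1=s_0>s_1>\cdots$ we define an ultrametric structure on $A$. A fact has value $s_i$ if $\st A_i$ is the first term in which it fails, and value $0$ if it holds in $\st A$. The levels are the $\st A_i$ and $\st A$.

In both cases every $s_i<1$ is a value, because the surjections are proper. So we get continuum many pairwise non-isomorphic finitely generated members of $\cK_D$, all of whose values are at least some fixed $\eps>0$. If $\ms U$ were universal, they would all embed into $\ms U^\eps$. But $\ms U^\eps$ is countable and has only countably many finitely generated substructures.
\end{proof}

\section{Criteria for homogeneity and universality}

We now introduce the amalgamation properties, state the main results, and collect the observations that the proofs need.

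\subsection{Notions of amalgamation}

Recall from~\cite{KPP} that $\cC$ has the \emph{amalgamated extension property} (\AEP) if the following holds in $\cC$. Given embeddings $f_i\colon\st A\to\st B_i$ and homomorphisms $h_i\colon\st B_i\to\st T$ ($i=1,2$) with $h_1f_1=h_2f_2$, there are embeddings $g_i\colon\st B_i\to\st C$ and $k\colon\st T\to\st T'$ and a homomorphism $h\colon\st C\to\st T'$ such that $g_1f_1=g_2f_2$ and $hg_i=kh_i$. We can always take $\st C$ to be generated by the images of $g_1$ and $g_2$. Then $h$ maps into $k(\st T)$, so we may assume that $\st T'=\st T$ and that $k$ is the identity.

\begin{definition}
Let $1\le n<\omega$. The age $\cC$ has the $\AP_n$ if the class of cochains with $n$ terms has the amalgamation property.
\end{definition}

So $\AP_1$ is the usual \AP. The structures $\ms A,\ms B,\ms M$ in the next definition are just cochains with a choice of scale, and a solution is a finite diagram in $\cC$. The numbers $\alpha,\beta,\eps,\eta$ always range over $(0,1]$.

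\begin{definition}\label{laep}
Let $\ms A\le\ms B$ be in $\cP$ and let $\eps$ be given. An \emph{$\eta$-problem} for $(\ms A,\ms B,\eps)$ is a tuple $(\alpha,\ms M,f,g,\beta)$, where $\alpha\le\eta$, $\ms M\in\cP$, the map $f\colon\ms A\to\ms M$ is an embedding, the map $g\colon\ms B\to\ms M$ is an $\alpha$-embedding, and
\[
g\restr_A\approx_\eta f.
\]
A \emph{solution} consists of a structure $\ms N\in\cF$ and $\beta$-embeddings $e\colon\ms M\to\ms N$ and $h\colon\ms B\to\ms N$ such that
\[
h\restr_A=e\circ f\qquad\text{and}\qquad h\approx_\eps e\circ g.
\]
The age $\cC$ has the \emph{local amalgamated extension property} (\LAEP) if for every $(\ms A,\ms B,\eps)$ there is an $\eta$ such that every $\eta$-problem has a solution.
\end{definition}

In words: if a rough copy of $\ms B$ sits close enough to an exact copy of $\ms A$, then it can be corrected, by a small move, to an arbitrarily fine copy of $\ms B$ over $\ms A$. If some $\eta$ has the required property, then so does every smaller one.

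\subsection{The main results}

\begin{theorem}\label{main}
Let $\cC$ be an age and let $D\subseteq(0,1]$ be countable with $1\in D$. Then $\cK_D$ contains a universal homogeneous structure if and only if the following conditions hold:
\begin{enumerate}
\item\label{c1} $\cC$ has the $\AP_n$ for every finite $n\le|D|$;
\item\label{c2} $\cC$ is $D$-tame;
\item\label{c3} if $\inf D=0$, then $\cC$ has the \LAEP.
\end{enumerate}
This structure is unique up to isomorphism. It is the completion of the \Fraisse{} limit of $\cF_D$.

In particular, $\pi\sigma\cC$ contains a universal homogeneous structure if and only if $\cC$ has the \LAEP{} and the $\AP_n$ for all $n$.
\end{theorem}

\begin{remark}
Nothing is lost by taking $D$ countable. If $\cC$ has a proper surjection, then every $r\in D$ with $r<1$ is a value of some member of $\cK_D$, so a universal member can exist only for countable $D$. If $\cC$ has no proper surjection, then $1$ is the only possible value and $D$ plays no role.
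\end{remark}

The next theorem supplies the correct converse to the construction of~\cite{KPP}. Call $\ms U\in\cK$ \emph{strongly homogeneous} if the following holds for every $\eps$. Let $a$ be an isomorphism between pro-finitely generated substructures of $\ms U$, and let $t$ be an isomorphism between finitely generated substructures of $\ms U^\eps$ that extends the map induced by $a$. Then some automorphism of $\ms U$ extends $a$ and induces an extension of $t$. Clearly this implies homogeneity.

\begin{theorem}\label{strong}
Let $D$ be as in Theorem~\ref{main}, with $|D|\ge2$. Then $\cK_D$ contains a universal strongly homogeneous structure if and only if $\cC$ is $D$-tame and has the \AP{} and the \AEP.
\end{theorem}

Unlike the \AEP, the \LAEP{} quantifies over infinite cochains. This cannot be avoided. In a fixed finite signature, identify an age of finite structures with its set of isomorphism types. These ages then form a Borel subset of a Cantor space. Every property expressed by quantifying over finite diagrams, such as the \AEP{} or the $\AP_n$, defines a Borel set.

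\begin{theorem}\label{complex}
In the signature with one unary operation and one binary relation, the set of ages $\cC$ of finite structures for which $\pi\sigma\cC$ has a universal homogeneous member is complete coanalytic. In particular it is not Borel.
\end{theorem}

Here is the plan for Theorem~\ref{main}. Condition~\eqref{c1} yields a \Fraisse{} limit of $\cF_D$, condition~\eqref{c2} says that small structures are approximated by members of $\cF_D$, and condition~\eqref{c3} makes the approximations converge. For the converse, the theorem of Effros shows that small moves of $\ms A$ extend to small moves of $\ms B$. It then remains to show that a rough copy of $\ms B$ is always near an exact one. This comes from comparing continuum many regradings of $\ms B$.

\subsection{The extension property}

We say that $\ms U\in\cK_D$ has the \emph{extension property} if, for all pro-finitely generated $\ms A\le\ms B$ in $\cK_D$, every embedding of $\ms A$ into $\ms U$ extends to $\ms B$. The following back-and-forth argument is standard (compare \cite[Section~4.1]{KPP}).

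\begin{observation}\label{ext}
A member of $\cK_D$ is universal and homogeneous if and only if it has the extension property. Any two such members are isomorphic.
\end{observation}

\begin{proof}
Let $\ms U$ be universal and homogeneous. To extend $f\colon\ms A\to\ms U$, embed $\ms B$ into $\ms U$ and compose with an automorphism that moves the copy of $\ms A$ according to $f$.

Let $\ms U$ have the extension property, and let $(x_i)$ be dense in $\ms X\in\cK_D$. Starting from $\langle\emptyset\rangle$, embed successively the substructures generated by $x_0,\dots,x_i$. The union of these embeddings extends to $\ms X$ by completeness. So $\ms U$ is universal. If $\ms U'$ also has the extension property, do the same alternately in both directions, along dense sequences of $\ms U$ and $\ms U'$. This extends every isomorphism between pro-finitely generated substructures of $\ms U$ and $\ms U'$ to an isomorphism $\ms U\to\ms U'$. Homogeneity and uniqueness follow.
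\end{proof}

\begin{observation}\label{apn}
The class $\cF_D$ has the \AP{} if and only if $\cC$ has the $\AP_n$ for every finite $n\le|D|$.
\end{observation}

\begin{proof}
An amalgamation problem in $\cF_D$ can be represented along a finite subset of $D$, so it is solved by the $\AP_n$ for some $n\le|D|$. Conversely, take an amalgamation problem for cochains with $n$ terms, and an $n$-element set $S\subseteq D$ containing $1$. Turn the cochains into members of $\cF_S$, amalgamate in $\cF_D$, and round the amalgam to $S$.
\end{proof}

\subsection{Concerning the local amalgamated extension property}

First we show that the \LAEP{} does not depend on the scale.

\begin{observation}\label{scale}
Let $\cC$ have the $\AP_n$ for all $n$, and let $\inf D=0$. If the condition in Definition~\ref{laep} holds whenever $\ms A,\ms B,\ms M\in\cP_D$, then $\cC$ has the \LAEP.
\end{observation}

\begin{proof}
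Suppose that for some $(\ms A,\ms B,\eps)$ and every $j\ge1$ there is a $(1/j)$-problem $(\alpha_j,\ms M_j,f_j,g_j,\beta_j)$ without a solution. We may assume that $\ms M_j$ is generated by $f_j(A)\cup g_j(B)$. Indeed, a solution for the substructure $\ms M'$ generated by this set could be amalgamated with $\ms M_j^{\beta_j}$ over $(\ms M')^{\beta_j}$, by Observation~\ref{apn}, and this would solve the original problem.

Now every point of $\ms M_j$ is at distance less than $1/j$ from the substructure $g_j(B)$. So every value of $\ms M_j$ that is at least $1/j$ is a value of $\ms B$. It follows that
\[
S=\{1\}\cup\Val(\ms B)\cup\bigcup_j\Val(\ms M_j)
\]
meets each interval $[t,1]$, $t>0$, in a finite set. As $\inf D=0$, there is an increasing homeomorphism $\varphi$ of $[0,1]$ with $\varphi(S)\subseteq D$. Regrading by $\varphi$ gives $\varphi(1/j)$-problems for $(\ms A^\varphi,\ms B^\varphi,\varphi(\eps))$ with all structures in $\cP_D$. They have no solutions, since a solution could be regraded by $\varphi^{-1}$. As $\varphi(1/j)\to0$, this contradicts the hypothesis.
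\end{proof}

Next we show that the \AEP{} gives the \LAEP{} with no loss of precision.

\begin{observation}\label{aep}
Let $\cC$ have the \AP{} and the \AEP.
\begin{enumerate}
\item\label{a1} $\cC$ has the $\AP_n$ for all $n$.
\item\label{a2} Let $\ms A\le\ms B$ and $\ms M$ be in $\cP_D$, let $f\colon\ms A\to\ms M$ be an embedding, and let $t\colon\ms B^\eps\to\ms M^\eps$ be an embedding that extends the map induced by $f$. Then there are $\ms N\ge\ms M$ in $\cP_D$ with $\ms N^\eps=\ms M^\eps$ and an embedding $h\colon\ms B\to\ms N$ that extends $f$ and induces $t$.
\item\label{a3} $\cC$ has the \LAEP, with $\eta=\eps$.
\end{enumerate}
\end{observation}

\begin{proof}
Let a cochain $(\st A_i)$ be embedded into cochains $(\st B_i)$ and $(\st M_i)$. Suppose that $\st N_i\in\cC$ is an amalgam of $\st B_i$ and $\st M_i$ over $\st A_i$, generated by the two images. Apply the \AEP{} to the homomorphisms $\st B_{i+1}\to\st B_i\to\st N_i$ and $\st M_{i+1}\to\st M_i\to\st N_i$. We get an amalgam $\st N_{i+1}$ of $\st B_{i+1}$ and $\st M_{i+1}$ over $\st A_{i+1}$, generated by the two images, with a compatible homomorphism to $\st N_i$. Its image contains the generators of $\st N_i$, so it is a surjection. Hence the amalgam can be continued along the whole cochain.

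For~\eqref{a1}, start with an amalgam $\st N_0$ given by the \AP. For~\eqref{a2}, represent the three structures along $\{1\}\cup\Val(\ms B)\cup\Val(\ms M)=\{r_0>r_1>\cdots\}$. As long as $r_i\ge\eps$, put $\st N_i=\st M_i$ and embed $\st B_i$ by means of $t$. Then continue as above. For~\eqref{a3}, note that in an $\eps$-problem the map $g$ induces an embedding $t$ as in~\eqref{a2}. Apply~\eqref{a2} with $D=(0,1]$ and truncate $\ms N$ at $\beta$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of existence and uniqueness]
Assume \eqref{c1}--\eqref{c3}. Regard the members of $\cF_D$ as ordinary structures, with a relation for each predicate ($\delta$ included) and each possible value in $D\cup\{0\}$. They are finitely generated, and $\cF_D$ is closed under finitely generated substructures. There are countably many isomorphism types, because $D$ is countable and there are countably many homomorphisms between any two members of $\cC$. By Observation~\ref{apn}, $\cF_D$ has the \AP. Amalgamation over $\langle\emptyset\rangle$ gives the joint embedding property.

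Let $\ms V$ be the \Fraisse{} limit of $\cF_D$, and let $\ms U$ be its completion. The levels of $\ms U$ are those of $\ms V$, and their finitely generated substructures are levels of members of $\cF_D$. Hence $\ms U\in\cK_D$. By Observation~\ref{ext}, which also gives uniqueness, it suffices to prove the extension property. By Observation~\ref{tame}, the pro-finitely generated members of $\cK_D$ are those of $\cP_D$. If $\inf D>0$, then $\ms U=\ms V$ and $\cP_D=\cF_D$, and we are done.

So let $\inf D=0$, let $\ms A\le\ms B$ be in $\cP_D$, and let $f\colon\ms A\to\ms U$ be an embedding. For each $j<\omega$ choose $\eta_j\le2^{-j}$ such that every $\eta_j$-problem for $(\ms A,\ms B,2^{-j})$ has a solution. Choose a finite $\eta_j$-generating tuple $\bar a_j$ of $\ms A$ and a tuple $\bar u_j$ in $\ms V$ with $\delta(f(\bar a_j),\bar u_j)<\eta_j$. We construct numbers $\alpha_j\le\eta_j$ and $\alpha_j$-embeddings $g_j\colon\ms B\to\ms V$ such that
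\begin{equation}\label{approx}
g_j\restr_A\approx_{\eta_j}f,\qquad\text{and}\qquad g_j\approx_{2^{-(j-1)}}g_{j-1}\quad\text{if }j>0.
\end{equation}

At step $j$, let $\ms F\in\cF_D$ be the substructure of $\ms V$ generated by $\bar u_j$ and, if $j>0$, by $g_{j-1}(B)$. Let $\ms M\in\cP_D$ be the substructure of $\ms U$ generated by $F\cup f(A)$. Choose $\alpha_j\le\eta_j$ not exceeding any element of $\Val(\ms F)$. We claim that there are $\ms N\in\cF_D$ and $\alpha_j$-embeddings $e\colon\ms M\to\ms N$ and $h\colon\ms B\to\ms N$ with
\[
h\restr_A=e\circ f,\qquad\text{and}\qquad h\approx_{2^{-(j-1)}}e\circ g_{j-1}\quad\text{if }j>0.
\]
For $j=0$, amalgamate $\ms M^{\alpha_0}$ and $\ms B^{\alpha_0}$ over $\ms A^{\alpha_0}$. For $j>0$, take a solution of the $\eta_{j-1}$-problem $(\alpha_{j-1},\ms M,f,g_{j-1},\alpha_j)$ and round it to the finite set $\{1\}\cup\Val(\ms M^{\alpha_j})\cup\Val(\ms B^{\alpha_j})\subseteq D$. After rounding, $e$ and $h$ are still $\alpha_j$-embeddings, and no distance has increased. This proves the claim.

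By the choice of $\alpha_j$, the restriction of $e$ to $\ms F$ is an embedding. So there is an embedding $t\colon\ms N\to\ms V$ such that $t\circ e$ is the identity on $F$. Put $g_j=t\circ h$. The second part of~\eqref{approx} holds because $g_{j-1}(B)\subseteq F$. Since $t\circ e$ is $1$-Lipschitz,
\[
\delta(g_j(\bar a_j),\bar u_j)=\delta\bigl(te(f(\bar a_j)),te(\bar u_j)\bigr)\le\delta(f(\bar a_j),\bar u_j)<\eta_j.
\]
Thus $\delta(g_j(\bar a_j),f(\bar a_j))<\eta_j$, and Observation~\ref{count} gives the first part of~\eqref{approx}.

The maps $g_j$ converge uniformly to a map $g\colon\ms B\to\ms U$ that extends $f$ and commutes with the operations. Since $\alpha_j\to0$, the value of any given fact is preserved by $g_j$ for all large $j$, and hence by $g$. So $g$ is an embedding.
\end{proof}

For the converse we need two lemmas. In both, $\ms U$ is a universal homogeneous member of $\cK_D$. The first is an application of the theorem of Effros~\cite{Eff}: \emph{if a Polish group acts continuously and transitively on a Polish space, then $Hx$ is a neighbourhood of $x$ for every point $x$ and every neighbourhood $H$ of the identity.}

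\begin{lemma}\label{effros}
For all $\ms A\le\ms B$ in $\cP_D$ and every $\eps$ there is an $\eta$ with the following property. If $f\colon\ms A\to\ms U$ and $g\colon\ms B\to\ms U$ are embeddings with $g\restr_A\approx_\eta f$, then $f$ extends to an embedding $h\colon\ms B\to\ms U$ with $h\approx_\eps g$.
\end{lemma}

\begin{proof}
With the topology of pointwise convergence, $\Aut(\ms U)$ is a closed subgroup of the isometry group of $\ms U$, hence a Polish group. The space of embeddings $\ms A\to\ms U$ is complete in the uniform metric. By Observation~\ref{count} it is separable, and its topology is that of pointwise convergence. So $\Aut(\ms U)$ acts continuously on this Polish space. The action is transitive by homogeneity.

Fix an embedding $g_0\colon\ms B\to\ms U$. By Observation~\ref{count}, the set $H=\{\chi\in\Aut(\ms U)\mid\chi g_0\approx_\eps g_0\}$ is a neighbourhood of the identity. So there is an $\eta$ such that every embedding that is $\approx_\eta$-equivalent to $g_0\restr_A$ has the form $\chi g_0\restr_A$ with $\chi\in H$. Given $f$ and $g$, write $g=\gamma g_0$ with $\gamma\in\Aut(\ms U)$. Then $\gamma^{-1}f=\chi g_0\restr_A$ for some $\chi\in H$, and $h=\gamma\chi g_0$ is as required.
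\end{proof}

\begin{lemma}\label{rough}
For every $\ms B\in\cP_D$ and every $\eta$ there is an $\alpha_0$ such that, for all $\alpha\le\alpha_0$, every $\alpha$-embedding $\ms B\to\ms U$ is $\approx_\eta$-equivalent to an embedding.
\end{lemma}

\begin{proof}
This is clear if $\Val(\ms B)$ is finite. Otherwise write $\{1\}\cup\Val(\ms B)=\{r_0>r_1>\cdots\}$. An $\alpha$-embedding of $\ms B$ is the same as an $r_k$-embedding, where $k$ is largest with $r_k\ge\alpha$. Call $k$ \emph{$\theta$-good} if some $r_k$-embedding of $\ms B$ into $\ms U$ is $\approx_\theta$-equivalent to an $r_{k+1}$-embedding. By homogeneity, this is then true of every $r_k$-embedding.

\smallskip\noindent\textbf{Claim.} \emph{For every $\theta\in(0,1]$, all but finitely many $k$ are $\theta$-good.}

\smallskip
Suppose not. Then there is an infinite set $K$ of indices $k$ that are not $\theta$-good and satisfy $r_k<\theta$. For $S\subseteq K$ put
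\[
\sigma_S(j)=j+|\{k\in S\mid k<j\}|.
\]
This function is strictly increasing, and $\sigma_S(j)=j$ whenever $r_j\ge\theta$. Regrade $\ms B$ so that each $r_j$ becomes $r_{\sigma_S(j)}$. The result is in $\cK_D$, so it embeds into $\ms U$. This gives a $1$-Lipschitz map $e_S\colon\ms B\to\ms U$ that commutes with the operations, preserves the value $0$, and turns the value $r_j$ into $r_{\sigma_S(j)}$.

By Observation~\ref{count} there are $S\ne S'$ with $e_S\approx_\theta e_{S'}$. Let $k$ be the least element of their symmetric difference, say $k\in S$. Then
\[
\sigma_S(j)=\sigma_{S'}(j)\quad\text{for }j\le k,\qquad\text{and}\qquad\sigma_S(k+1)>\sigma_{S'}(k+1).
\]
Define a regrading $\varphi$ as follows. Let $\varphi(t)=r_j$ for the least $j\le k+1$ with $t\ge r_{\sigma_{S'}(j)}$, and let $\varphi(t)=0$ if there is no such $j$. Then $\ms U^\varphi\in\cK_D$, so $\ms U^\varphi$ embeds into $\ms U$. Let $p\colon\ms U\to\ms U$ be the canonical map to $\ms U^\varphi$ followed by such an embedding.

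The map $pe_{S'}$ preserves the values $r_0,\dots,r_{k+1}$ and sends the smaller ones to $0$. The map $pe_S$ preserves $r_0,\dots,r_k$ and sends the smaller ones to $0$. So they are an $r_{k+1}$-embedding and an $r_k$-embedding, respectively. If $\varphi(t)=r_j\ge\theta$, then $\sigma_{S'}(j)=j$, and so $t\ge r_j\ge\theta$. Thus $t<\theta$ implies $\varphi(t)<\theta$, and therefore $pe_S\approx_\theta pe_{S'}$. Hence $k$ is $\theta$-good, although $k\in K$. The claim is proved.

\smallskip
By the claim there are $k_0$ and numbers $\theta_k\le\eta$ tending to $0$ such that each $k\ge k_0$ is $\theta_k$-good. Put $\alpha_0=r_{k_0}$. If $k\ge k_0$ and $g_k$ is an $r_k$-embedding, choose successively $r_{l+1}$-embeddings $g_{l+1}\approx_{\theta_l}g_l$ for $l\ge k$. They converge uniformly to an embedding $g$. Open balls are closed, so $g\approx_\eta g_k$.
\end{proof}

\begin{proof}[Proof of the converse implication]
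Let $\ms U\in\cK_D$ be universal and homogeneous. Condition~\eqref{c2} holds by Observation~\ref{tame}, and so all pro-finitely generated substructures of $\ms U$ are in $\cP_D$.

Let $\ms B_1,\ms B_2\in\cF_D$ have a common substructure. By the extension property they have embeddings into $\ms U$ that agree on it. Take the substructure generated by the two images and truncate it below all values of $\ms B_1$ and $\ms B_2$. This is an amalgam in $\cF_D$. So~\eqref{c1} follows from Observation~\ref{apn}.

Finally, let $\inf D=0$. By Observation~\ref{scale} it suffices to verify the \LAEP{} for structures in $\cP_D$. Given $(\ms A,\ms B,\eps)$, take $\eta'\le\eps$ as in Lemma~\ref{effros}, and take $\alpha_0$ for $\ms B$ and $\eta'$ as in Lemma~\ref{rough}. Put $\eta=\min\{\eta',\alpha_0\}$, and let $(\alpha,\ms M,f,g,\beta)$ be an $\eta$-problem with $\ms M\in\cP_D$. We may assume that $\ms M\le\ms U$.

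By Lemma~\ref{rough} there is an embedding $g'\colon\ms B\to\ms U$ with $g'\approx_{\eta'}g$. Then $g'\restr_A\approx_{\eta'}f$. By Lemma~\ref{effros}, $f$ extends to an embedding $h\colon\ms B\to\ms U$ with $h\approx_\eps g'$, and hence with $h\approx_\eps g$. Truncating the substructure generated by $M\cup h(B)$ at $\beta$ gives a solution.
\end{proof}

\subsection{Proof of Theorem~\ref{strong}}

\begin{proof}
``$\Leftarrow$'': By Observation~\ref{aep} and Theorem~\ref{main} there is a universal homogeneous $\ms U\in\cK_D$. Let $a\colon\ms A\to\ms A'$ and $t\colon\ms T\to\ms T'$ be as in the definition of strong homogeneity. Let $\ms B\le\ms U$ be generated by $A$ and by representatives of finitely many generators of $\ms T$, so that $\ms B^\eps=\ms T$. Define $\ms M\ge\ms A'$ with $\ms M^\eps=\ms T'$ in the same way. Observation~\ref{aep}\eqref{a2} gives $\ms N\ge\ms M$ and an embedding $h\colon\ms B\to\ms N$ that extends $a$ and induces $t$. By the extension property we may assume that $\ms M\le\ms N\le\ms U$. By homogeneity, $h$ extends to an automorphism.

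``$\Rightarrow$'': Let $\ms U$ be universal and strongly homogeneous. By Theorem~\ref{main}, $\cC$ is $D$-tame and has the \AP. Let $f_i\colon\st A\to\st B_i$ and $h_i\colon\st B_i\to\st T$ be as in the \AEP, and choose $r\in D$ with $r<1$. The cochains
\[
h_1f_1(\st A)\from\st A\qquad\text{and}\qquad h_i(\st B_i)\from\st B_i\quad(i=1,2),
\]
in which the images are induced substructures of $\st T$, represent structures $\ms A,\ms B_i\in\cF_D$ along $(1,r)$. The maps $f_i$ are embeddings $\ms A\to\ms B_i$. Regarding $\st T$ as a member of $\cF_{\{1\}}$ and embedding it into $\ms U$, we obtain an embedding $k\colon\st T\to\ms U/[0,1)$.

Take an embedding $g_1\colon\ms B_1\to\ms U$. By strong homogeneity, applied with $\eps=1$ and the identity of $\langle\emptyset\rangle$, we may assume that $g_1$ induces $k$ on $h_1(\st B_1)$. By the extension property there is an embedding $g_2\colon\ms B_2\to\ms U$ with $g_2f_2=g_1f_1$. It induces $k$ on $h_1f_1(\st A)$. By strong homogeneity, applied with the identity of $g_1f_1(\ms A)$, we may assume that $g_2$ induces $k$ on all of $h_2(\st B_2)$.

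The maps $g_i$ induce embeddings of the $\st B_i$ into $\ms U/[0,r)$ that agree on $\st A$. Let $\st C\in\cC$ be generated by their images. The projection $\ms U/[0,r)\to\ms U/[0,1)$ maps $\st C$ into $k(\st T)$. Composing it with $k^{-1}$ gives the homomorphism $\st C\to\st T$ required by the \AEP.
\end{proof}

\subsection{Proof of Theorem~\ref{complex}}

\begin{proof}
First we show that the set is coanalytic. Use Theorem~\ref{main} with $D=\Delta$. The $\AP_n$ are Borel conditions. When they hold, it suffices by Observation~\ref{scale} to test the \LAEP{} on members of $\cP_\Delta$. We may then take $\alpha,\beta,\eps,\eta\in\Delta$, and round the solutions into $\cF_\Delta$. Members of $\cP_\Delta$ and the maps between them are coded by sequences of finite objects, and a solution is a single finite object. So the \LAEP{} takes the form
\[
\forall(\ms A,\ms B)\ \forall\eps\ \exists\eta\ \forall(\alpha,\ms M,f,g,\beta)\ \exists(\ms N,e,h)\ \ \text{(a Borel condition)},
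\]
where both existential quantifiers range over countable sets. This is a coanalytic condition.

For hardness, denote the operation by $s$ and the relation by $\varrho$. For a set $L$ of positive integers let $\cC_L$ consist of the finite disjoint unions of $s$-cycles with lengths in $L$, where $(x,y)\in\varrho$ if and only if $x$ and $y$ lie on different cycles. This is an age. A homomorphism maps each cycle onto a cycle whose length is a divisor of its own, and it maps different cycles to different cycles. So a surjection induces a bijection between the sets of cycles.

It follows that the members of $\pi\sigma\cC_L$ are the disjoint unions of countably many \emph{components}, at mutual distance $1$. Each component is an inverse limit of cycles of lengths $n_0\mid n_1\mid n_2\mid\cdots$ from $L$. The predicate $\varrho$ has value $1$ inside a component and $0$ between components. The sequence $(n_i)$ is a complete isomorphism invariant of the component. Each point generates a dense subset of its component. Hence substructures are unions of components, and the pro-finitely generated ones are the finite unions.

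If $L$ has no infinite strictly increasing chain under divisibility, then all these sequences are eventually constant, so there are countably many types of components. The union of infinitely many copies of each type is universal and homogeneous. If $L$ has such a chain, then its subsequences give continuum many types of components, and no member of $\pi\sigma\cC_L$ is universal.

Now assign distinct primes $p_u$ to the sequences $u\in\omega^{<\omega}$, and let $n_t$ be the product of the $p_u$ over all initial segments $u$ of $t$. Then $n_u\mid n_t$ if and only if $u$ is an initial segment of $t$. For a tree $T\subseteq\omega^{<\omega}$ put $L(T)=\{n_t\mid t\in T\}$. The map $T\mapsto\cC_{L(T)}$ is continuous, and $\pi\sigma\cC_{L(T)}$ has a universal homogeneous member if and only if $T$ is well-founded. The set of well-founded trees is complete coanalytic \cite[Theorem~27.1]{Kec}, and the theorem follows.
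\end{proof}

\section{Examples and concluding remarks}

We begin with the counterexample announced in the introduction. It can be checked without any of the results above.

\begin{example}\label{ordered}
Let $\cC$ be the class of finite simple graphs with a strict linear order $<$. Let $\st A$ have the single vertex $a$. Let $\st B_1$ be an edge $a<x$, let $\st B_2$ be a non-edge $a<y$, and let $\st T=\st B_1$. Both $\st B_i$ map onto $\st T$ by a bijective homomorphism that fixes $a$. In every amalgam $x$ and $y$ are distinct, hence comparable. A homomorphism as in the \AEP{} would have to identify them, which is impossible. So $\cC$ does not have the \AEP.

All homomorphisms in $\sigma\cC$ are order embeddings. Hence a member of $\pi\sigma\cC$ is a countable linear order with all distances equal to $1$, in which the edge predicate assigns an arbitrary colour from $\Delta\cup\{0\}$ to each two-element set. It is pro-finitely generated exactly when it is finite. Finite linear orders with such a colouring form an age with the \AP, and its \Fraisse{} limit is a universal homogeneous member of $\pi\sigma\cC$.
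\end{example}

\begin{remark}
The proof of necessity in \cite[Section~4.1]{KPP} correctly establishes what we call the $\AP_2$. It then passes from surjections $\st A_1\onto\st A_0$ to arbitrary homomorphisms $\st A_1\to\st A_0$ by three further amalgamations. These identify the two copies of $\st A_0$ only along the image of $\st A_1$, so the last diagram of that proof need not commute.
\end{remark}

The example belongs to a family in which the criterion involves only finite diagrams.

\begin{corollary}\label{inj}
Let $\cC$ be an age of finite structures in a finite signature, and suppose that all homomorphisms between its members are injective. Let $D$ be as in Theorem~\ref{main}. Then $\cK_D$ has a universal homogeneous member if and only if $\cC$ has the $\AP_n$ for every finite $n\le|D|$.
\end{corollary}

\begin{proof}
The age is $D$-tame. Every member of $\cP$ is finite, has finitely many values, and has all non-zero distances equal to $1$. If $\eta$ does not exceed any value of $\ms B$, then in every $\eta$-problem $g$ is an embedding that extends $f$. So $\ms M^\beta$ is a solution, and the \LAEP{} holds.
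\end{proof}

The next three examples show that none of the conditions in Theorem~\ref{main} can be dropped, and that no single $\AP_n$ suffices in~\eqref{c1}.

\begin{example}
Fix $n\ge1$. Consider finite sets split into two sorts $P$ and $Q$, with inequality as a basic relation. Each point has a rank $t\in\{0,\dots,n\}$, coded by unary relations $R_1,\dots,R_n$, where $R_i$ holds if and only if $i\le t$. Each pair in $P\times Q$ has exactly one of the colours $0,\dots,n$, coded by binary relations. We require that a pair whose points both have rank $t$ does not have colour $t$.

Homomorphisms are injective, preserve sorts and colours, and may raise ranks. When cochains with $k\le n$ terms are amalgamated disjointly, at most $k$ colours are forbidden for each new pair, so the $\AP_k$ holds. But a $P$-point and a $Q$-point whose ranks both run through $n,n-1,\dots,0$ admit no colour, so the $\AP_{n+1}$ fails. By Corollary~\ref{inj}, $\cK_D$ has a universal homogeneous member if and only if $|D|\le n$.
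\end{example}

\begin{example}
Let $\cC$ be the class of finitely generated abelian groups. Pushouts give the \AP{} and the \AEP. Condition (C$\uparrow$) holds because these groups are Noetherian. Condition (C$\downarrow$) fails, as $\mathbb Z$ and its quotients $\mathbb Z/2^i\mathbb Z$ show. So $\cK_D$ has a universal homogeneous member if and only if $D$ contains no strictly decreasing sequence with a positive limit. For $D=\mathbb Q\cap(0,1]$ it does not even have a universal member.

In contrast, the ages of finite graphs, $K_n$-free graphs, posets, linear orders, semilattices and Boolean algebras have the \AP{} and the \AEP{} \cite[Section~5]{KPP}, and they are $D$-tame for all $D$. By Theorem~\ref{strong} they have a universal strongly homogeneous ultrametric structure for every countable $D$ with $1\in D$ and $|D|\ge2$.
\end{example}

\begin{example}
Let $\cC$ consist of the finite bipartite graphs with named sides $P$ and $Q$ and edge relation $\varrho\subseteq P\times Q$, together with inequality on $Q$ as a basic relation. Surjections are bijective on $Q$, so termwise free amalgams give the $\AP_n$ for all $n$. In a member of $\pi\sigma\cC$ the points of $Q$ are at mutual distance $1$, so there are countably many of them.

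Let $\ms A$ consist of $P$-points $x,x_0,x_1,\dots$ with $\delta(x_j,x)=2^{-j}$. For $S\subseteq\omega$ add one $Q$-point $q$, and let $\varrho(y,q)$ be the distance from $y$ to $\{x\}\cup\{x_j\mid j\in S\}$. These are continuum many different pro-finitely generated extensions of $\ms A$. They cannot all be realized over one copy of $\ms A$, so no member of $\pi\sigma\cC$ has the extension property. Thus the \LAEP{} does not follow from the other conditions, even in a finite relational signature.
\end{example}

One question remains open. Theorem~\ref{main} holds in every countable signature, but the proof of Theorem~\ref{complex} uses an operation. We do not know whether, for finite purely relational signatures, the conditions of Theorem~\ref{main} can be replaced by a Borel condition. Corollary~\ref{inj} does this only when all homomorphisms are injective.

\begin{thebibliography}{99}

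\bibitem{BKKM}
A.~Barto\v{s}, W.~Kubi\'s, A.~Kwiatkowska, and M.~Malicki.
Universal homogeneous two-sorted ultrametric spaces.
arXiv:2605.13608, 2026.

\bibitem{BY}
I.~Ben~Yaacov.
\Fraisse{} limits of metric structures.
\emph{J. Symb. Log.}, 80(1):100--115, 2015.

\bibitem{BU}
I.~Ben~Yaacov and A.~Usvyatsov.
On $d$-finiteness in continuous structures.
\emph{Fund. Math.}, 194(1):67--88, 2007.

\bibitem{BNT}
D.~Bryant, A.~Nies, and P.~Tupper.
\Fraisse{} limits for relational metric structures.
arXiv:1901.02122, 2019.

\bibitem{Eff}
E.~G. Effros.
Transformation groups and $C^*$-algebras.
\emph{Ann. of Math. (2)}, 81:38--55, 1965.

\bibitem{Fra}
R.~\Fraisse.
Sur certaines relations qui g\'en\'eralisent l'ordre des nombres rationnels.
\emph{C. R. Acad. Sci. Paris}, 237:540--542, 1953.

\bibitem{GS}
S.~Gao and C.~Shao.
Polish ultrametric Urysohn spaces and their isometry groups.
\emph{Topology Appl.}, 158(3):492--508, 2011.

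\bibitem{Hod}
W.~Hodges.
\emph{Model Theory}.
Cambridge University Press, 1993.

\bibitem{Kec}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem{KPP}
W.~Kubi\'s, Ch.~Pech, and M.~Pech.
Homogeneous ultrametric structures.
arXiv:2301.10953, January 2023.

\bibitem{PP}
Ch.~Pech and M.~Pech.
\Fraisse{} limits in comma categories.
\emph{Appl. Categ. Structures}, 26, 2018.

\end{thebibliography}

\end{document}
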